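\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\title{Distance distributions in Hilbert space admit no Borel characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
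\maketitle

\begin{abstract}
\noindent\small
Aldous asked which probability measures on $[0,\infty)$ are the law of the distance between two independent, identically distributed points of a separable Hilbert space. For atomless laws and arbitrary metric spaces, Th\"ale and Tuchel showed that it is enough for the origin to lie in the support. We prove that in Hilbert space no Borel condition whatsoever gives the answer: the realisable atomless laws form a complete analytic set. The same is true in $L_p$ for $1\le p\le2$, whereas for $2<p<\infty$ the support condition is sufficient in $L_p$. Among Bochner spaces, the two behaviours are separated exactly by negative type. The proof attaches to each countable graph an explicit law which is realisable in Hilbert space precisely when every vertex lies in an infinite clique.
\end{abstract}

\section{Introduction and main results}

The \emph{distance law} of a Borel probability measure $\mu$ on a complete separable metric space $(S,d)$ is the law of $d(X,Y)$, where $X$ and $Y$ are independent samples from $\mu$. Aldous \cite{AldousMO} asked which probability measures on $\Rp=[0,\infty)$ are distance laws when $S$ is the Hilbert space $\ell_2$.

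The work prompted by this question allows $S$ to depend on the law. Aldous, Blanc, and Curien \cite{ABC} observed that separability forces the origin into the support, and they realised all finitely supported laws with this property. Gross \cite{Gross} treated countably supported laws, and densities on $[0,1]$ that are bounded away from zero and infinity. Th\"ale and Tuchel \cite[Theorem~1.1]{TT} then realised every law in the class
\[
\cA=\{\Theta:\Theta\text{ is an atomless Borel probability measure on }\Rp,\ 0\in\supp\Theta\}.
\]
Their spaces can be taken $L$-bi-Lipschitz equivalent to ultrametric spaces for any $L>1$. Separable ultrametric spaces embed isometrically in $\ell_2$ \cite{TV}, so each law in $\cA$ is realised in Hilbert space up to an arbitrarily small distortion of the metric. Which atomless laws are realised exactly was left open in \cite[Section~6, Question~(iii)]{TT}.

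We show that this last step changes the nature of the problem. For a separable Banach space $\X$, let $\cF(\X)$ be the set of those $\Theta\in\cA$ that are distance laws of measures on $\X$. With the weak topology, $\cA$ is a $G_\delta$ set of probability measures and hence a Polish space. A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under a continuous map. A complete analytic set is not Borel; see \cite{Kechris}.

\begin{theorem}\label{thm:hilbert}
The set $\cF(\ell_2)$ is complete analytic. So is the set of its members that are supported in $[0,1]$.
\end{theorem}

Any criterion built from countably many quantities $\int f\,d\Theta$, with $f\ge0$ Borel, by means of sums, limits, comparisons and countable quantifiers defines a Borel set. This includes moment inequalities, Fourier decay, moduli of continuity and integral tests at the origin. By Theorem~\ref{thm:hilbert}, no such criterion answers Aldous's question, even for atomless laws on $[0,1]$. The existential quantifier over $\mu$ in the question cannot be eliminated. The problem of characterising closed sets of uniqueness for trigonometric series was settled in the same negative sense by Kaufman and Solovay; see \cite{KL}.

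Our second result identifies the geometric property that is responsible. Let $1\le p<\infty$. A Banach space $E$ has \emph{$p$-negative type} if
\begin{equation}\label{eq:negtype}
\sum_{i,j=1}^n b_ib_j\|z_i-z_j\|^p\le0
\qquad\text{for all }z_1,\dots,z_n\in E\text{ and }b_1+\dots+b_n=0 .
\end{equation}
We write $L_p(E)$ for the Bochner space $L_p([0,1];E)$, and $L_p=L_p(\R)$.

\begin{theorem}\label{thm:dichotomy}
Let $E\ne\{0\}$ be a separable real Banach space and let $1\le p<\infty$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $E$ does not have $p$-negative type, then $\cF(L_p(E))=\cA$.
\item If $E$ has $p$-negative type, then $\cF(L_p(E))$ is complete analytic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Lp}
For $2<p<\infty$, an atomless law is a distance law in $L_p$ if and only if its support contains the origin. For $1\le p\le2$, the set $\cF(L_p)$ is complete analytic. Moreover, $\cF(L_2(E))=\cA$ if and only if $E$ is not a Hilbert space.
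\end{corollary}

Thus the existence theorem of \cite{TT} holds inside each of the spaces $L_p$, $2<p<\infty$, and breaks down at $p=2$. The negative results come from the following exact statement. Graphs are simple and have vertex set $\N=\{1,2,\dots\}$, and the set of graphs carries the product topology. A clique is a set of pairwise adjacent vertices.

\begin{theorem}\label{thm:graph}
There is a continuous map $G\mapsto\Theta_G$ from graphs to laws in $\cA$ supported in $[0,1]$ such that, whenever $E\ne\{0\}$ is separable and has $p$-negative type, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every vertex of $G$ belongs to an infinite clique.
\item $\Theta_G$ is the law of $\|X-Y\|^p$ for some independent, identically distributed random vectors $X,Y$ in $L_p(E)$.
\end{enumerate}
\end{theorem}

The mechanism is as follows. The law $\Theta_G$ is a mixture of very thin Cantor measures $\eta_j$, one for each vertex, which accumulate at the origin. In a realisation, the fine structure of $\eta_i$ has to be generated by moving points through much smaller distances, and these distances lie in the supports of the $\eta_j$ with $j>i$. If $\eta_j$ looks like a finite set over a long range of scales, the corresponding part of the space consists of large, nearly regular simplices. In Hilbert space, the distance to a fixed point is almost constant on most of such a simplex. So $\eta_j$ cannot generate structure that $\eta_i$ has in this range. We arrange that such conflicts occur exactly for non-adjacent $i$ and $j$. An atomless measure needs infinitely many mutually compatible scales, and these form a clique. When negative type fails, regular simplices can be tilted, and the conflicts disappear.

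On the constructive side we use several ideas of \cite{TT}: nested partitions whose first separating level sets the scale of a distance, an ordered gluing in which internal distances are subtracted from the mass nearer the origin, and the choice of weights in Lemma~\ref{lem:weights}. The kernel $\max\{x,y\}$ serves as a non-separable model in \cite{Gross,TT}. We realise these constructions isometrically by expanding the distance into a series of perturbed simplices. The obstruction starts from the complete bipartite configurations of Enflo's generalised roundness \cite{Enflo}, a notion equivalent to negative type by \cite{LTW}. Descriptive set theory has been applied before to distance \emph{sets} of Polish metric spaces \cite{CMM,Clemens}.

Section~\ref{sec:aux} contains the finite embedding lemmas and the gluing procedure, and Section~\ref{sec:local} builds the pieces to be glued. Theorem~\ref{thm:dichotomy}(i) is deduced in Section~\ref{sec:positive}. The two implications of Theorem~\ref{thm:graph} occupy Sections~\ref{sec:graph} and~\ref{sec:obstruction}. Section~\ref{sec:complexity} completes the proofs and lists some questions.

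\section{Notation and auxiliary results}\label{sec:aux}

\subsection{Notation}

Fix $1\le p<\infty$ and a separable real Banach space $E\ne\{0\}$, and put $\X=L_p(E)$. We say that $\X$ \emph{produces} $\Theta$ if $\Theta$ is the law of $\|X-Y\|^p$ for independent, identically distributed $X,Y$ in $\X$. Pushing forward by $t\mapsto t^{1/p}$ is a homeomorphism of $\cA$ which maps the laws produced by $\X$ onto $\cF(\X)$.

A countable $\ell_p$-sum of copies of $\X$ is isometric to $\X$. We may therefore \emph{concatenate} vectors of $\X$, and $p$-th powers of norms then add. The space $\X$ contains $L_p(\Rp)$ isometrically. Real or $E$-valued random variables on a finite probability space are also regarded as vectors of $\X$.

Restrictions of measures are written $\nu|_A$, and inequalities between measures are meant setwise. The quantile function of a compactly supported law $\eta$ on $\Rp$ is $Q(x)=\inf\{t:\eta([0,t])>x\}$, $x\in[0,1)$. It is nondecreasing and right-continuous, takes values in $\supp\eta$, and sends Lebesgue measure to $\eta$. Throughout, $U$ and $U'$ are independent and uniform on $[0,1)$.

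\subsection{Perturbing a regular simplex}

A \emph{kernel} on a finite set $Z$ is a symmetric function $V:Z\times Z\to\R$. Write $(g\otimes g')(a,b)=g(a)g'(b)$. Let $\|\cdot\|_\pi$ be the norm on kernels whose closed unit ball is the convex hull of the compact set $\{\pm g\otimes g:|g|\le1\}$. This norm is submultiplicative for the pointwise product. The indicator of an equivalence relation has norm at most $1$, since it equals $\EE[\sigma\otimes\sigma]$ when $\sigma$ assigns independent fair signs to the classes.

Suppose that \eqref{eq:negtype} fails. Normalise the positive and the negative coefficients in a counterexample to probability vectors, and rescale the points. This gives finitely valued random vectors $\xi,\xi'$ in $E$ and a number $c\in(0,1]$ such that, for independent copies,
\begin{equation}\label{eq:tilt}
\EE\|\xi_1-\xi_2\|^p+\EE\|\xi_1'-\xi_2'\|^p=1+c,\qquad
2\,\EE\|\xi_1-\xi_2'\|^p=1-c .
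\end{equation}
We fix these and put $\lambda=\max\{1,\EE\|\xi\|^p+\EE\|\xi'\|^p\}$. If $E$ has $p$-negative type, we put $\lambda=1$.

Case (a) of the next lemma is a form of the classical fact that nearly equilateral metrics lie in the cut cone; see \cite{DL} for background. The point of case (b) is that it allows perturbations whose entries do not have to shrink as $Z$ grows.

\begin{lemma}\label{lem:simplex}
Let $V$ be a kernel on a finite set $Z$ and let $\gamma>0$. Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|Z|^2\max|V|\le\gamma$.
\item $E$ does not have $p$-negative type and $\|V\|_\pi\le c\gamma$.
\end{enumerate}
Then there is a map $F:Z\to\X$ with $\|F(a)\|^p=\lambda\gamma$ for all $a$ and
\[
\|F(a)-F(b)\|^p=\gamma+V(a,b),\qquad a\ne b .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\gamma=1$. Call $V$ admissible if the displayed identity holds for some $F$ for which $\|F(a)\|^p$ is independent of $a$ and at most $\lambda$. Concatenation with a constant vector raises this value to $\lambda$. Admissibility depends only on the values off the diagonal. The admissible kernels form a convex set, as one sees by concatenating $\theta^{1/p}F$ and $(1-\theta)^{1/p}F'$.

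If $(\sigma_a)_{a\in Z}$ are random signs, then $F(a)=2^{(1-p)/p}\sigma_a$ satisfies $\|F(a)\|^p=2^{1-p}$ and $\|F(a)-F(b)\|^p=1-\EE[\sigma_a\sigma_b]$. Hence $-\EE[\sigma\otimes\sigma]$ is admissible. Independent fair signs give the zero kernel. Fair signs that are independent except for one relation $\sigma_a=\mp\sigma_b$ give plus or minus the indicator of the pair $\{a,b\}$. Convexity now proves case (a).

In case (b), fix $\sigma:Z\to\{-1,1\}$. By the previous paragraph, $-c\,\sigma\otimes\sigma$ is admissible. Take independent copies $\xi_a,\xi_a'$, $a\in Z$, of $\xi,\xi'$. Put $F(a)=(\xi_a,\xi_a')$ if $\sigma(a)=1$, and $F(a)=(\xi_a',\xi_a)$ otherwise. By \eqref{eq:tilt}, this map shows that $c\,\sigma\otimes\sigma$ is admissible. If $|g|\le1$, then off the diagonal $g\otimes g=\EE[\sigma\otimes\sigma]$ for independent signs with means $g(a)$. Thus the kernels $\pm c\,g\otimes g$ are admissible, and so are their convex combinations.
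\end{proof}

\begin{lemma}\label{lem:max}
There is a function $\kappa$ with $\kappa(\delta)\to0$ as $\delta\to0$ and the following property. If $Z$ is finite and $f,f':Z\to[0,1]$ satisfy $|f-f'|\le\delta$, then the kernels
\[
\max\{f(a),f(b)\}-\max\{f'(a),f'(b)\}
\quad\text{and}\quad
|f(a)-f(b)|-|f'(a)-f'(b)|
\]
have $\|\cdot\|_\pi$-norm at most $\kappa(\delta)$ and $2\kappa(\delta)$, respectively.
\end{lemma}

\begin{proof}
Let $|g|,|g'|\le1$ and $|g-g'|\le\theta$, where $\theta>0$. With $v=(g+g')/2$ and $w=(g-g')/\theta$,
\[
g\otimes g-g'\otimes g'
=2\theta\Bigl(\tfrac{v+w}2\otimes\tfrac{v+w}2-\tfrac{v-w}2\otimes\tfrac{v-w}2\Bigr),
\]
so this kernel has norm at most $4\theta$. Put $\omega_k=(k-\frac12)\pi$. The eigenfunction expansion of the Brownian covariance, evaluated at $1-s$ and $1-t$, reads
\[
\max\{s,t\}=1-\sum_{k\ge1}2\omega_k^{-2}\cos(\omega_ks)\cos(\omega_kt),\qquad s,t\in[0,1].
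\]
The first bound therefore holds with $\kappa(\delta)=8\sum_k\omega_k^{-2}\min\{2,\omega_k\delta\}$, which tends to zero by dominated convergence. The second follows from $|s-t|=\max\{s,t\}+\max\{1-s,1-t\}-1$.
\end{proof}

\subsection{Gluing blocks}

A \emph{block of type $(\eta,\nu)$} is a pair of Borel maps $\phi:[0,1)\to\Rp$ and $F:[0,1)\to\X$ such that $\|F(x)\|^p$ is a constant $r\le\frac12\inf\phi$, and
\[
\phi(U)\sim\eta,\qquad \|F(U)-F(U')\|^p+|\phi(U)-\phi(U')|\sim\nu .
\]
After gluing, $\nu$ will describe the distances inside the block and $\eta$ the distances to the blocks below it. The weights are supplied by a variant of \cite[Lemma~2.4]{TT}.

\begin{lemma}\label{lem:weights}
Let $\alpha>0$ and $0<\beta\le\alpha^2/2$. Let $m_1,m_2,\ldots\in(0,\beta]$ be a finite or infinite sequence, possibly empty, with sum at most $1$. Then there are $q>0$ and $w_i>0$ with
\[
2w_i\Bigl(q+\sum_{l<i}w_l\Bigr)=m_i,\qquad q^2+\sum_iw_i^2=\alpha,\qquad \sum_iw_i^2\le\frac\beta\alpha .
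\]
\end{lemma}

\begin{proof}
For $q\in[\sqrt\alpha/2,\sqrt\alpha]$, the first identity defines the $w_i$ recursively as continuous functions of $q$, with $w_i\le m_i/\sqrt\alpha$. So $\sum_iw_i^2$ converges uniformly and is at most $\beta/\alpha\le\alpha/2$. The continuous function $q^2+\sum_iw_i^2$ is less than $\alpha$ at the left endpoint and at least $\alpha$ at the right endpoint.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $\Theta\in\cA$. Suppose that for every $R>0$ there are $C,\delta>0$ with the following property: whenever the support of a law $\eta$ lies in $\supp\Theta\cap[R,\infty)$ and has diameter at most $\delta$, there is a block of type $(\eta,\nu)$ with $\nu\le C\,\Theta|_{[0,R]}$. Then $\X$ produces $\Theta$.
\end{lemma}

\begin{proof}
Put $H_0=\Rp$ and $H_n=[0,1/n]$. Starting from $\Lambda_0=\Theta$, we construct measures with
\begin{equation}\label{eq:residual}
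2^{-n}\Theta|_{H_n}\le\Lambda_n\le\Theta|_{H_n},
\end{equation}
and we write $P_n=\Lambda_n(\Rp)^{1/2}$. Given $\Lambda_{n-1}$, put $\alpha=\Lambda_{n-1}(H_n)>0$ and let $C,\delta$ correspond to $R=1/n$. Choose $0<\beta\le\alpha^2/2$ with $C\beta/\alpha\le2^{-n}$.

The distribution function of $\Lambda_{n-1}$ is uniformly continuous. We can therefore cut $(1/n,\infty)$ into intervals of a common length at most $\delta$, each of $\Lambda_{n-1}$-mass at most $\beta$. List those of positive mass from left to right. Let $m_{n,i}$ be their masses and $\eta_{n,i}$ the normalised restrictions of $\Lambda_{n-1}$ to them. The hypothesis gives blocks of types $(\eta_{n,i},\nu_{n,i})$, and Lemma~\ref{lem:weights} gives numbers $q$ and $w_{n,i}$. Since $\sum_iw_{n,i}^2\nu_{n,i}\le2^{-n}\Theta|_{H_n}$, the measure
\[
\Lambda_n=\Lambda_{n-1}|_{H_n}-\sum_iw_{n,i}^2\nu_{n,i}
\]
satisfies \eqref{eq:residual}. Moreover $P_n=q$ and
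\[
\Bigl(P_n+\sum_iw_{n,i}\Bigr)^2=\alpha+\sum_im_{n,i}=P_{n-1}^2 .
\]
By \eqref{eq:residual}, $P_n\to0$. Hence the weights $w_{n',i}$ with $n'>n$ add up to $P_n$, and all weights add up to $1$.

Index the blocks by $b=(n,i)$ and denote their data by $\phi_b,F_b,r_b$. Define $\Psi(b,x)\in\X$ by concatenation, with one shared slot and one slot for each block. The shared slot holds $2^{-1/p}\mathbf 1_{[0,\phi_b(x)]}\in L_p(\Rp)$. Slot $b$ holds $\bigl(2^{-1/p}\mathbf 1_{[2r_b,\phi_b(x)]},F_b(x)\bigr)$, and the other slots hold zero. Then
\[
\|\Psi(b,x)-\Psi(b,y)\|^p=\|F_b(x)-F_b(y)\|^p+|\phi_b(x)-\phi_b(y)|,
\]
while for $b\ne b'$,
\[
\|\Psi(b,x)-\Psi(b',y)\|^p
=\frac{|\phi_b(x)-\phi_{b'}(y)|+\phi_b(x)+\phi_{b'}(y)}2
=\max\{\phi_b(x),\phi_{b'}(y)\}.
\]
Let $X=\Psi(b,U)$, where $b$ is chosen with probability $w_b$, independently of $U$. Say that $(n',i')$ is below $(n,i)$ if $n'>n$, or if $n'=n$ and $i'<i$. The above maximum is almost surely attained in the upper block, and the blocks below $(n,i)$ have total weight $P_n+\sum_{l<i}w_{n,l}$. For an independent copy $Y$ of $X$, the law of $\|X-Y\|^p$ is thus
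\[
\sum_{n,i}\bigl(m_{n,i}\eta_{n,i}+w_{n,i}^2\nu_{n,i}\bigr)
=\sum_n(\Lambda_{n-1}-\Lambda_n)=\Theta .\qedhere
\]
\end{proof}

\section{The local construction}\label{sec:local}

Both of our existence results use the same blocks. They are built from the following data.
\begin{itemize}
\item A law $\Theta\in\cA$ and pairwise disjoint compact sets $I_1,I_2,\dots$ of positive $\Theta$-measure whose minima $u_s$ decrease strictly to $0$. We put $\gamma_s=u_s-u_{s+1}$.
\item Numbers $\delta_0,\delta_1,\ldots\in(0,1]$ tending to $0$, with $\diam I_s\le\delta_{s-1}$ for $s\ge1$.
\item A law $\eta$ whose support $I_0$ has diameter at most $\delta_0$ and minimum $u_0\ge2\lambda u_1$.
\item Integers $M_s\ge1/\Theta(I_{s+1})$, $s\ge1$, such that each of $I_0,\dots,I_s$ can be covered by $M_s$ closed intervals of length $\delta_s$. We put $N_s=\prod_{r=1}^s(r+2)M_r$.
\end{itemize}

\begin{lemma}\label{lem:local}
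Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $3N_s^2\delta_{s-1}\le\gamma_s$ for all $s\ge1$.
\item $E$ does not have $p$-negative type and $(2s+2)\kappa(\delta_{s-1})\le c\gamma_s$ for all $s\ge1$.
\end{enumerate}
Then there is a block of type $(\eta,\nu)$ with $\nu\le\Theta(I_1)^{-1}\,\Theta|_{I_1\cup I_2\cup\cdots}$.
\end{lemma}

\begin{proof}
We construct nested finite partitions $\cP_s$ of $[0,1)$ into intervals $[a,b)$, and maps $\phi_s:[0,1)\to I_s$ that are nondecreasing and right-continuous on each cell of $\cP_s$. Let $\cP_0$ be trivial and let $\phi_0$ be the quantile function of $\eta$. Given $\cP_{s-1}$, let $Q_s$ be the quantile function of $\Theta|_{I_s}/\Theta(I_s)$ and put
\[
\phi_s(x)=Q_s\Bigl(\Bigl(\frac{x-a}{b-a}\Bigr)^2\Bigr),\qquad x\in[a,b)\in\cP_{s-1}.
\]
For each $r\in\{0,\dots,s\}$, cut every cell of $\cP_{s-1}$ at the points where $\phi_r$ first reaches or exceeds the left endpoints of the $M_s$ intervals covering $I_r$. Cut it also into $M_s$ parts of equal length. This defines $\cP_s$. It has at most $N_s$ cells, each of length at most $1/M_s\le\Theta(I_{s+1})$, and
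\begin{equation}\label{eq:osc}
\diam\phi_r(J)\le\delta_s,\qquad J\in\cP_s,\quad 0\le r\le s .
\end{equation}

Since $\Theta(I_{s+1})\to0$, distinct points $x,y$ are separated at some first level $s(x,y)\ge1$. Put $D(x,x)=0$ and
\[
D(x,y)=\max\{\phi_s(x),\phi_s(y)\},\qquad s=s(x,y).
\]
The square of the maximum of two independent uniform variables is uniform. Hence, given that $U$ and $U'$ lie in a specified cell of $\cP_{s-1}$, the variable $\max\{\phi_s(U),\phi_s(U')\}$ has law $\Theta|_{I_s}/\Theta(I_s)$. For $s\ge2$, the probability that $U$ and $U'$ share a cell of $\cP_{s-1}$ is at most $\Theta(I_s)$. The law $\nu$ of $D(U,U')$ therefore satisfies
\[
\nu\le\Theta(I_1)^{-1}\Theta|_{I_1}+\sum_{s\ge2}\Theta|_{I_s},
\]
which gives the stated bound. It remains to find a Borel map $F$ with $\|F(x)\|^p=\lambda u_1$ and
\begin{equation}\label{eq:goal}
\|F(x)-F(y)\|^p=D(x,y)-|\phi_0(x)-\phi_0(y)| ,
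\end{equation}
for then $(\phi_0,F)$ is the required block.

Let $\chi_s(x,y)$ be the indicator that $x$ and $y$ lie in different cells of $\cP_s$. For $0\le r\le s$, let $f_{r,s}(x)$ be the value of $\phi_r-u_r$ at the left endpoint of the cell of $\cP_s$ containing $x$. Put also $f_{s,s-1}=0$. These functions take values in $[0,1]$. By \eqref{eq:osc} and $\diam I_s\le\delta_{s-1}$,
\begin{equation}\label{eq:increment}
|f_{r,s}-f_{r,s-1}|\le\delta_{s-1},\qquad s\ge1,\quad 0\le r\le s .
\end{equation}
Define
\[
W_s(x,y)=\sum_{r=1}^s(\chi_r-\chi_{r-1})(x,y)\max\{f_{r,s}(x),f_{r,s}(y)\}-|f_{0,s}(x)-f_{0,s}(y)|
\]
and $V_s=W_s-W_{s-1}$. Then $V_s$ is a kernel on the finite set $\cP_s$ which vanishes on the diagonal. We have $W_0=0$, and $f_{r,s}\to\phi_r-u_r$ as $s\to\infty$ by \eqref{eq:osc}. For $x\ne y$ we also have $\sum_s\gamma_s\chi_s(x,y)=u_{s(x,y)}$. Consequently,
\begin{equation}\label{eq:series}
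D(x,y)-|\phi_0(x)-\phi_0(y)|=\sum_{s\ge1}\bigl(\gamma_s\chi_s+V_s\bigr)(x,y).
\end{equation}

For a given pair $(x,y)$, at most one of the factors $\chi_r-\chi_{r-1}$ is nonzero. So \eqref{eq:increment} gives $|V_s|\le3\delta_{s-1}$. Each of these factors is the difference of the indicators of two equivalence relations and has $\|\cdot\|_\pi$-norm at most $2$. So Lemma~\ref{lem:max} gives $\|V_s\|_\pi\le(2s+2)\kappa(\delta_{s-1})$. Under either assumption, Lemma~\ref{lem:simplex} provides $F_s:[0,1)\to\X$, constant on the cells of $\cP_s$, with
\[
\|F_s(x)\|^p=\lambda\gamma_s,\qquad \|F_s(x)-F_s(y)\|^p=\bigl(\gamma_s\chi_s+V_s\bigr)(x,y).
\]
The concatenation $F=(F_1,F_2,\dots)$ satisfies $\|F(x)\|^p=\lambda u_1$. It is a pointwise limit of step functions and hence Borel, and \eqref{eq:series} gives \eqref{eq:goal}.
\end{proof}

\section{The case without negative type}\label{sec:positive}

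Condition (b) of Lemma~\ref{lem:local} places no limit on the number of cells, so it can be met for every law.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textnormal{(i)}]
Let $\Theta\in\cA$ and $R>0$. The origin is not isolated in $\supp\Theta$, so there are positive numbers $y_s\in\supp\Theta$ with $y_1\le\min\{1,R/(2\lambda)\}$ and $y_{s+1}\le y_s/4$. Choose $\delta_{s-1}\in(0,y_s/4]$ such that $(2s+2)\kappa(\delta_{s-1})\le cy_s/2$, and let $I_s$ be the closed interval with centre $y_s$ and length $\delta_{s-1}$. These intervals are disjoint, lie in $[0,R]$ and have positive $\Theta$-measure. Furthermore $\gamma_s\ge y_s/2$ and $2\lambda u_1\le R$.

Lemma~\ref{lem:local}(b), with any sufficiently large $M_s$, now applies to every $\eta$ whose support lies in $[R,\infty)$ and has diameter at most $\delta_0$. The hypothesis of Lemma~\ref{lem:gluing} thus holds with $C=1/\Theta(I_1)$ and $\delta=\delta_0$. Hence $\X$ produces every law in $\cA$, that is, $\cF(\X)=\cA$.
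\end{proof}

\section{The law attached to a graph}\label{sec:graph}

\subsection{Definition}

We use expansions in which the digit at position $t\in\N$ has value
\[
\rho_t=2^{-8^t},\qquad\text{so that}\qquad\sum_{t'>t}\rho_{t'}\le2\rho_{t+1}=2\rho_t^8 .
\]
Define three increasing sequences of integers by
\[
\tau_1=4,\quad\tau_{n+1}=4^{\tau_n},\qquad\qquad
n_1=1,\quad e_k=\tau_{n_k},\quad n_{k+1}=4^{e_k}.
\]
The elements of $T=\{\tau_1,\tau_2,\dots\}$ are called \emph{markers}. The $k$-th \emph{epoch} is the set of positions $\mathcal E_k=\{t\in\N:e_k<t<e_{k+1}\}$. Its \emph{owner} $v(k)$ is the unique $i\in\N$ with $k\equiv2^{i-1}\pmod{2^i}$. Thus $i$ owns one of any $2^i$ consecutive epochs.

Let $G$ be a graph. For a vertex $j$, define a set of positions
\[
\Delta_j=\bigcup_{k\ge2^j}\bigl(\Delta_{j,k}\cup\{e_{k+1}\}\bigr),\qquad
\Delta_{j,k}=
\begin{cases}
\mathcal E_k,&j=v(k),\\
\mathcal E_k\cap T,&j\text{ is adjacent to }v(k),\\
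\varnothing,&\text{otherwise.}
\end{cases}
\]
Put $a_j=\rho_{e_{2^j}}$. Let $\eta_j$ be the law of $a_j+\sum_{t\in\Delta_j}\beta_t\rho_t$, where the digits $\beta_t\in\{0,1\}$ are independent and fair. Finally, set
\[
\Theta_G=\sum_{j\ge1}2^{-j}\eta_j,\qquad K_j=\supp\eta_j .
\]
Each $\Delta_j$ is infinite, so $\Theta_G$ is atomless. Moreover,
\begin{equation}\label{eq:clusters}
a_j\in K_j\subseteq[a_j,2a_j],\qquad 8a_{j+1}<a_j,\qquad
\supp\Theta_G=\{0\}\cup\bigcup_jK_j\subseteq[0,1].
\end{equation}
Whether $t\in\Delta_j$ depends on at most one edge of $G$. It follows that $G\mapsto\Theta_G$ is a continuous map into $\cA$.

Fixing the digits at positions up to $t$ divides $K_j$ into $2^{|\Delta_j\cap[1,t]|}$ compact sets of equal mass, the \emph{cylinders of level $t$}. They have diameter at most $2\rho_{t+1}$ and mutual distance at least $\rho_t/2$.

\subsection{From cliques to realisations}

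\begin{proof}[Proof of Theorem~\ref{thm:graph}, \textnormal{(i)}$\Rightarrow$\textnormal{(ii)}]
We verify the hypothesis of Lemma~\ref{lem:gluing}. Let $R>0$. Only finitely many $K_j$ meet $[R,\infty)$, and they are at positive distance from one another. It is therefore enough to find $C$ and $\delta$ that work for laws $\eta$ supported in one given set $K_{j_0}$.

Choose a clique $j_0<j_1<j_2<\cdots$ with $4\lambda a_{j_1}\le\min\{R,a_{j_0}\}$. Put $k_n=2^{j_n}+1$ and $\Delta=\bigcup_{n\ge0}\Delta_{j_n}$. List the elements of
\[
\bigcup_{n\ge1}\bigl(\Delta_{j_n}\cap T\cap[e_{k_n},e_{k_{n+1}})\bigr)
\]
as $t_1<t_2<\cdots$, and put $i_s=j_n$ if $t_s$ comes from the $n$-th set. The list contains every $e_k$ with $k\ge k_1$. We claim that
\begin{equation}\label{eq:count}
i_{s+1}\le t_s,\qquad|\Delta\cap[1,t_{s+1}]|\le2\cdot4^{t_s},\qquad s\ge1 .
\end{equation}
Indeed, let $e_k\le t_s<e_{k+1}$. Then $t_{s+1}\le e_{k+1}$, so $2^{i_{s+1}}\le k\le t_s$. For the second bound there are two cases. If $v(k)$ is equal or adjacent to $i_s$, all markers in $[e_k,e_{k+1}]$ are listed, and $t_{s+1}=4^{t_s}$. Otherwise $t_s=e_k$, and $v(k)$ does not belong to the clique, because $i_s$ does. Then $\Delta\cap\mathcal E_k$ consists of markers, and
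\[
|\Delta\cap[1,e_{k+1}]|\le e_k+n_{k+1}=t_s+4^{t_s}.
\]
This proves \eqref{eq:count}.

For $s\ge1$, let $I_s$ be the cylinder of $K_{i_s}$ of level $t_s$ whose digit at $t_s$ is $1$ and whose earlier digits are $0$. These sets are pairwise disjoint and lie in $[0,2a_{j_1}]\subseteq[0,R]$. In the notation of Section~\ref{sec:local},
\[
u_s=a_{i_s}+\rho_{t_s}\downarrow0,\qquad\gamma_s\ge\rho_{t_s}/2,\qquad2\lambda u_1\le a_{j_0}.
\]
Put $\delta_{s-1}=2\rho_{t_s}^8$, which bounds the diameters of all cylinders of level $t_s$. Let $\eta$ be any law whose support $I_0\subseteq K_{j_0}$ has diameter at most $\delta_0$. By \eqref{eq:count}, each of $I_0,\dots,I_s$ is covered by at most $2^{2\cdot4^{t_s}}$ cylinders of level $t_{s+1}$, and $\Theta_G(I_{s+1})\ge2^{-t_s-2\cdot4^{t_s}}$. We may thus take $M_s=2^{t_s+2\cdot4^{t_s}}$. Then $(s+2)M_s\le2^{3\cdot4^{t_s}}$, and $\sum_{r\le s}4^{t_r}\le\frac43\,4^{t_s}$ gives $N_s\le2^{4\cdot4^{t_s}}$. Hence
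\[
3N_s^2\delta_{s-1}\le6\cdot2^{\,8\cdot4^{t_s}-7\cdot8^{t_s}}\rho_{t_s}\le\rho_{t_s}/2\le\gamma_s .
\]
By Lemma~\ref{lem:local}(a), the constants $C=1/\Theta_G(I_1)$ and $\delta=\delta_0$ have the required property.
\end{proof}

\section{The obstruction in Hilbert space}\label{sec:obstruction}

In this section, $\mu$ is a Borel probability measure on a separable Hilbert space whose support $S$ has diameter at most $1$. We write $D(x,y)=\|x-y\|^2$, we let $X,Y\sim\mu$ be independent, and we denote the law of $D(X,Y)$ by $\Theta$. Put $\eps_n=1/\tau_n$.

\subsection{Flat sets}

Let $n<n'$. A Borel set $A\subseteq S$ is \emph{$(n,n')$-flat} if there are a Borel set $B$ with $A\subseteq B\subseteq S$ and a number $r\ge0$ such that
\begin{align}
\mu\{y\in B:D(x,y)<r\}&\le\eps_{n'}&&\text{for all }x\in B,\label{eq:flat1}\\
\mu\{y\in B:D(x,y)\le r+\eps_{n'}\}&\ge\eps_n&&\text{for all }x\in A.\label{eq:flat2}
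\end{align}
Such a set is also $(l,l')$-flat whenever $n\le l<l'\le n'$. The model is a regular simplex with many vertices. A Borel set $K\subseteq\Rp$ is \emph{$n$-diffuse} if
\[
\Theta([d-2\eps_{n+3},d+2\eps_{n+3}])\le\eps_n^3\qquad\text{for all }d\in K .
\]
We show that distances between flat sets rarely fall in a diffuse set. The geometry of Hilbert space enters through the following lemma.

\begin{lemma}\label{lem:bipartite}
Suppose that \eqref{eq:flat1} holds with $n'=n+5$, and let $z\in S$. Then the set of pairs $(x,y)\in B\times B$ with
\[
D(x,y)\le r+\eps_{n+5}\qquad\text{and}\qquad|D(x,z)-D(y,z)|>\eps_{n+3}
\]
has $(\mu\otimes\mu)$-measure at most $2\eps_{n+3}^2$.
\end{lemma}

\begin{proof}
Put $M=\tau_{n+3}\ge256$ and $h=M^3$, so that $\eps_{n+5}=4^{-4^M}$. Let $\Gamma$ be the part of the set in question on which $D(x,z)-D(y,z)>1/M$. By symmetry it suffices to rule out $(\mu\otimes\mu)(\Gamma)>M^{-2}$.

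Assume this inequality, and sample $x_1,\dots,x_h,y_1,\dots,y_h$ independently from $\mu$. Two applications of Jensen's inequality, as in the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}, show that all $h^2$ pairs $(x_a,y_b)$ lie in $\Gamma$ with probability at least $(\mu\otimes\mu)(\Gamma)^{h^2}>M^{-2M^6}$. By \eqref{eq:flat1}, the probability that two of the $x_a$, or two of the $y_b$, lie in $B$ and have $D<r$ is at most $M^64^{-4^M}<M^{-2M^6}$. So there is a configuration in which all pairs $(x_a,y_b)$ lie in $\Gamma$ and $D(x_a,x_b),D(y_a,y_b)\ge r$ for $a\ne b$. In particular $r\le1$.

Let $\bar x$ and $\bar y$ be the barycentres of the two families. The variance of the first family is
\[
\sigma_x^2=\frac1h\sum_a\|x_a-\bar x\|^2=\frac1{2h^2}\sum_{a,b}D(x_a,x_b)\ge\frac r2\Bigl(1-\frac1h\Bigr),
\]
and the variance $\sigma_y^2$ of the second obeys the same bound. On the other hand,
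\[
\|\bar x-\bar y\|^2+\sigma_x^2+\sigma_y^2=\frac1{h^2}\sum_{a,b}D(x_a,y_b)\le r+\eps_{n+5}.
\]
Subtracting $2\min\{\sigma_x^2,\sigma_y^2\}$ gives $\|\bar x-\bar y\|^2+|\sigma_x^2-\sigma_y^2|\le2/h$. Since $\bar x$ and $\bar y$ are within distance $1$ of $z$, we obtain
\[
\frac1M<\frac1h\sum_a\bigl(D(x_a,z)-D(y_a,z)\bigr)
=\|\bar x-z\|^2-\|\bar y-z\|^2+\sigma_x^2-\sigma_y^2
\le2\sqrt{\frac2h}+\frac2h .
\]
This is false for $h=M^3$ and $M\ge256$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $A$ and $A'$ are $(n,n+5)$-flat and $K$ is $n$-diffuse, then
\[
\PP\bigl(X\in A,\ Y\in A',\ D(X,Y)\in K\bigr)\le2\eps_n .
\]
\end{lemma}

\begin{proof}
If $X\in A$, draw $X'$ from $\mu$ conditioned on the set in \eqref{eq:flat2} with $x=X$. This conditional law is at most $\tau_n\mu$. If $X\notin A$, put $X'=X$. Define $Y'$ from $Y$ and $A'$ in the same way, so that the pairs $(X,X')$ and $(Y,Y')$ are independent. Write $\delta=\eps_{n+3}$. By Lemma~\ref{lem:bipartite}, applied conditionally with $z=Y$ and with $z=X'$, each of the events
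\[
\{X\in A,\ |D(X,Y)-D(X',Y)|>\delta\},\qquad
\{Y\in A',\ |D(X',Y)-D(X',Y')|>\delta\}
\]
has probability at most $2\tau_n\delta^2$.

Now condition on values $X\in A$ and $Y\in A'$ with $D(X,Y)\in K$. The conditional law of $D(X',Y')$ is at most $\tau_n^2\Theta$. So $|D(X',Y')-D(X,Y)|\le2\delta$ has conditional probability at most $\tau_n^2\eps_n^3=\eps_n$. The probability in the statement is therefore at most $4\tau_n\delta^2+\eps_n\le2\eps_n$.
\end{proof}

\subsection{Sets with few distances}

A Borel set $B\subseteq S$ is \emph{$(m,N)$-simple} if there are numbers $0\le r_1<\dots<r_m$ such that $\mu\{y\in B:D(x,y)<r_1\}\le\eps_N$ for all $x\in B$, and
\[
D(B\times B)\subseteq[0,r_1)\cup\bigcup_{i=1}^m[r_i,r_i+\eps_N].
\]

\begin{lemma}\label{lem:simple}
Let $B$ and $B'$ be $(m,N)$-simple, let $n+5m^2\le N$, and let $K$ be $l$-diffuse for all $n\le l\le N$. Then
\[
\PP\bigl(X\in B,\ Y\in B',\ D(X,Y)\in K\bigr)\le4m^2\eps_n .
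\]
\end{lemma}

\begin{proof}
We first decompose a simple set $B$. Given positive integers $q,w$ with $q+mw\le N$, put $q_i=q+(m-i)w$ for $0\le i\le m$. Set $B_1=B$ and, for $i=1,\dots,m$,
\[
A_i=\bigl\{x\in B_i:\mu\{y\in B_i:D(x,y)\le r_i+\eps_N\}\ge\eps_{q_i}\bigr\},\qquad B_{i+1}=B_i\setminus A_i .
\]
Then $A_i$ is $(q_i,q_{i-1})$-flat, as witnessed by $B_i$ and $r_i$. Indeed, \eqref{eq:flat2} is immediate. For $i=1$, condition \eqref{eq:flat1} follows from the definition of a simple set. For $i>1$, a value of $D$ on $B\times B$ that is less than $r_i$ is at most $r_{i-1}+\eps_N$, so \eqref{eq:flat1} holds because the points of $B_i$ are not in $A_{i-1}$. Likewise, all values of $D$ on $B\times B$ are at most $r_m+\eps_N$, so the remainder satisfies $\mu(B_{m+1})\le\eps_q$.

Apply this to $B$ with $q=n$ and $w=5m$. Apart from a set of measure at most $\eps_n$, we obtain $m$ disjoint pieces $A_i$, and $A_i$ is $(q_i,q_i+5m)$-flat. For each $i$, decompose $B'$ with $q_i$ in place of $q$ and with $w=5$. Apart from a set of measure at most $\eps_n$, this gives $m$ pieces, each of which is $(l,l+5)$-flat for some $l$ with $q_i\le l\le q_i+5m-5$. The set $A_i$ is $(l,l+5)$-flat for the same $l$. Thus $B\times B'$ is covered by a set of product measure at most $2\eps_n$ and by $m^2$ rectangles to which Lemma~\ref{lem:flat} applies. The probability is at most $(2m^2+2)\eps_n$.
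\end{proof}

\subsection{From realisations to cliques}

\begin{proof}[Proof of Theorem~\ref{thm:graph}, \textnormal{(ii)}$\Rightarrow$\textnormal{(i)}]
Inequality \eqref{eq:negtype} passes from $E$ to $L_p(E)$ by integration. By Schoenberg's theorem \cite{Schoenberg}, it implies that $L_p(E)$ with the distance $\|x-y\|^{p/2}$ embeds isometrically in a Hilbert space, which may be taken separable. So $\Theta_G$ is the law of $D(X,Y)$ for a measure $\mu$ on a separable Hilbert space. By continuity, $D(S\times S)\subseteq\supp\Theta_G\subseteq[0,1]$. We are thus in the setting of this section, with $\Theta=\Theta_G$. The measure $\mu$ is atomless because $\Theta(\{0\})=0$.

\medskip\noindent\emph{Step 1: cells and labels.}
For $x\in S$, put $C_j(x)=\{y\in S:D(x,y)\le2a_j\}$. By \eqref{eq:clusters}, $C_1(x)=S$ and $C_{j+1}(x)=\{y\in S:D(x,y)<a_j\}$. Since $D(x,z)\le2D(x,y)+2D(y,z)$ and $8a_{j+1}<a_j$, the sets $C_j(x)$ form a partition of $S$ for each $j$. We call them the \emph{$j$-cells}. They are open in $S$ and have positive measure. Two points satisfy $D(x,y)\in K_j$ exactly when they lie in the same $j$-cell and in different $(j+1)$-cells. As $\mu(C_j(x))\to0$ for $j\to\infty$, we can define the Borel functions
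\[
\ell_k(x)=\max\{j:\mu(C_j(x))\ge1/e_k\}.
\]
The sequence $\ell_k(x)$ is nondecreasing and tends to infinity. By maximality,
\begin{equation}\label{eq:split}
\text{if }j=\ell_k(x),\text{ then }D(x,y)\in K_j\text{ for some }y\in S .
\end{equation}
Let $Z_k$ be the set of those $x\in S$ for which
\begin{itemize}
\item either $2^{\ell_k(x)}>k$,
\item or $\ell_k(x)=\ell_{k+1}(x)$, and this vertex is neither equal nor adjacent to $v(k)$.
\end{itemize}

\noindent\emph{Step 2: one epoch.}
Let $v(k)=i$ and $k\ge2^i$. We claim that
\begin{equation}\label{eq:epoch}
\PP\bigl(X\in Z_k,\ Y\in Z_k,\ D(X,Y)\in K_i\bigr)\le e_k^4\,4^{\,e_k-4^{e_k}} .
\end{equation}
Put $m=2^{e_k-2}$, $n=n_k+2$ and $N=n_{k+1}=4^{e_k}$. Since $n_k\le e_k$, we have $n+5m^2\le N$. Also $\eps_N=1/e_{k+1}\ge2\rho_{e_{k+1}}$.

We first cover $Z_k$ by at most $ke_k$ sets that are $(m,N)$-simple. Call a cell heavy if its measure is at least $1/e_k$. For each $j$ there are at most $e_k$ heavy $j$-cells. Let $j^*\le k$ be the least $j$ with $2^j>k$. A point with $\ell_k(x)\ge j^*$ lies in a heavy $j^*$-cell. On such a cell $D\le2a_{j^*}\le2\rho_{e_{k+1}}$, so the cell is simple with $r_1=0$. Every other point of $Z_k$ lies in a set
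\[
B=\{x\in C:\ell_{k+1}(x)=j\},
\]
where $j<j^*$, $\Delta_{j,k}=\varnothing$, and $C$ is a heavy $j$-cell. Here $K_j$ has at most $2^{|\Delta_j\cap[1,e_k]|}\le m$ cylinders of level $e_{k+1}-1$, each of diameter at most $\eps_N$. Let $r_1=a_j<r_2<\cdots$ be their minima, completed by arbitrary larger numbers to a list of length $m$. Values of $D$ on $B\times B$ that are at least $a_j$ lie in $K_j$, and for $x\in B$ we have
\[
\mu\{y:D(x,y)<a_j\}=\mu(C_{j+1}(x))<1/e_{k+1}=\eps_N .
\]
So $B$ is simple.

Next, $K_i$ is $l$-diffuse for $n\le l\le N$. To see this, put $t=\tau_l$, so that $4^{4^{e_k}}\le t\le e_{k+1}$. Since $i$ owns the epoch, $\Delta_i$ contains every position in $(e_k,t]$. A cylinder of $K_i$ of level $t$ therefore has mass at most $2^{e_k-t}\le2^{-t/2}\le t^{-3}=\eps_l^3$. Its distance from the rest of $\supp\Theta$ is at least $\rho_t/2$. This exceeds $2\eps_{l+3}$, because $\tau_{l+3}=4^{4^{4^t}}>4\cdot2^{8^t}$.

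Lemma~\ref{lem:simple} now bounds the probability in \eqref{eq:epoch} by $(ke_k)^2\cdot4m^2\eps_n$. As $k\le e_k$ and $\eps_n=4^{-4^{e_k}}$, the claim follows.

\medskip\noindent\emph{Step 3: typical pairs.}
The right-hand side of \eqref{eq:epoch} is summable in $k$. Take an infinite sequence of independent samples from $\mu$ and apply the Borel--Cantelli lemma to each pair of them and each $i$. This yields a countable dense set $\Xi\subseteq S$ with the following property. If $x,y\in\Xi$ and $D(x,y)\in K_i$, then for all large $k$ with $v(k)=i$, at least one of $x,y$ lies outside $Z_k$. We claim that for such $x,y,i$,
\begin{equation}\label{eq:density}
\{k:\ell_k(x)\text{ or }\ell_k(y)\text{ is adjacent to }i\}\quad\text{has asymptotic density }1 .
\end{equation}
Let $k$ be large, so that in particular $\ell_k(x),\ell_k(y)>i$, and let $k'\in[k,k+2^i)$ satisfy $v(k')=i$. Some $z\in\{x,y\}$ lies outside $Z_{k'}$. If $\ell_l(z)$ is constant for $k\le l\le k'+1$, its value is adjacent to $i$ by the definition of $Z_{k'}$. Otherwise there is an $l\in[k,k']$ with $\ell_l(z)<\ell_{l+1}(z)$, and
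\[
\ell_l(z)\le\ell_{k'}(z)\le\log_2(k+2^i).
\]
For a fixed $z$, different jump times $l$ have different values $\ell_l(z)$. Each jump time accounts for at most $2^i$ values of $k$. So the second alternative occurs for at most $2^{i+1}\log_2(L+2^i)$ of the integers $k\le L$. This proves \eqref{eq:density}.

Fix an ultrafilter $\mathcal U$ on $\N$ that contains all sets of density $1$. Its members are infinite. Say that $x\in\Xi$ \emph{accepts} $i$ if $\{k:\ell_k(x)\text{ is adjacent to }i\}\in\mathcal U$, and that a cell accepts $i$ if all its points in $\Xi$ do. By \eqref{eq:density}, whenever $x,y\in\Xi$ and $D(x,y)\in K_i$, one of the two points accepts $i$. It follows that
\begin{equation}\label{eq:accept}
\text{if }x,y\in S\text{ and }D(x,y)\in K_i,\text{ then }C_{i+1}(x)\text{ or }C_{i+1}(y)\text{ accepts }i .
\end{equation}
Indeed, otherwise each of the two cells would contain a point of $\Xi$ that does not accept $i$, and the value of $D$ at these two points would lie in $K_i$.

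\medskip\noindent\emph{Step 4: the clique.}
Let $i_0$ be any vertex. Since $\Theta(K_{i_0})>0$, statement \eqref{eq:accept} gives an $(i_0+1)$-cell that accepts $i_0$. Suppose that we have found a clique $i_0<\dots<i_s$ and an $(i_s+1)$-cell $C$ that accepts each of its vertices. Pick $x\in C\cap\Xi$. The set of $k$ for which $\ell_k(x)$ is adjacent to all of $i_0,\dots,i_s$ belongs to $\mathcal U$. It is infinite, so it contains a $k$ with $i_{s+1}:=\ell_k(x)>i_s$. This vertex extends the clique.

By \eqref{eq:split} and \eqref{eq:accept}, some $(i_{s+1}+1)$-cell contained in $C_{i_{s+1}}(x)\subseteq C$ accepts $i_{s+1}$. As a subset of $C$, it also accepts $i_0,\dots,i_s$. The induction continues indefinitely and gives an infinite clique containing $i_0$.
\end{proof}

\section{Complexity of the set of distance laws}\label{sec:complexity}

\begin{proof}[Proof of Theorems~\ref{thm:hilbert} and~\ref{thm:dichotomy}\textnormal{(ii)}]
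The Borel probability measures on $\X$ form a Polish space, and the distance law depends continuously on the measure. Hence $\cF(\X)$ is analytic, and so is its intersection with the closed set of laws supported in $[0,1]$.

The trees $\mathsf T\subseteq\N^{<\N}$ that have an infinite branch form a complete analytic set \cite[Theorem~27.1]{Kechris}. Identify $\N$ with $\N^{<\N}\times\{0,1\}$ and define a graph $G(\mathsf T)$ as follows. Vertices in different copies of $\N^{<\N}$ are always adjacent. Two distinct vertices in the same copy are adjacent if both belong to $\mathsf T$ and one extends the other. The map $\mathsf T\mapsto G(\mathsf T)$ is continuous.

If $\mathsf T$ has an infinite branch, then any vertex, together with this branch in the opposite copy, forms an infinite clique. Conversely, an infinite clique has infinitely many vertices in one copy, and these determine an infinite branch. Let $E$ have $p$-negative type. By Theorem~\ref{thm:graph}, $\mathsf T$ has an infinite branch if and only if the image of $\Theta_{G(\mathsf T)}$ under $t\mapsto t^{1/p}$ belongs to $\cF(\X)$. This image depends continuously on $\mathsf T$ and is supported in $[0,1]$, so both sets are complete analytic. Theorem~\ref{thm:hilbert} is the case $E=\R$, $p=2$.
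\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
The real line has $p$-negative type for $p\le2$ \cite{Schoenberg}. For $p>2$, the points $-1,0,1$ with coefficients $1,-2,1$ give the value $2^{p+1}-8>0$ in \eqref{eq:negtype}. Hilbert spaces have $2$-negative type. Conversely, \eqref{eq:negtype} with $p=2$, points $x,-x,y,-y$ and coefficients $1,1,-1,-1$ gives
\[
2\|x\|^2+2\|y\|^2\le\|x+y\|^2+\|x-y\|^2 .
\]
Replacing $x,y$ by $x+y,x-y$ gives the reverse inequality, so the parallelogram law holds. All claims now follow from Theorem~\ref{thm:dichotomy}.
\end{proof}

The same reduction applies to complete separable metric spaces of negative type, that is, those for which $\sqrt d$ is a Hilbertian metric. This class contains $L_1$, and Section~\ref{sec:obstruction} covers all its members. The distance laws realised within this class therefore do not form a Borel set either. We note that the laws $\Theta_G$ are singular, so our negative results do not exclude simple sufficient conditions for more regular laws.

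We close with two questions.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Is $\cF(\X)$ either equal to $\cA$ or non-Borel for every separable infinite-dimensional Banach space $\X$?
\item Is $\cF(\ell_p)=\cA$ for $2<p<\infty$? For $E=\R$, the maps $F$ of Lemma~\ref{lem:local} take values in a copy of $\ell_p$, but the gluing in Lemma~\ref{lem:gluing} uses indicator functions of intervals.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AldousMO}
D.~J. Aldous, Distributions of distance between two random points in Hilbert space, MathOverflow, Question 428539 (2022).

\bibitem{ABC}
D.~J. Aldous, G.~Blanc, and N.~Curien, The distance problem on measured metric spaces, \emph{Ann. Fac. Sci. Toulouse Math.} \textbf{34} (2025), 1345--1365.

\bibitem{CMM}
R.~Camerlo, A.~Marcone, and L.~Motto Ros, Polish metric spaces with fixed distance set, arXiv:1809.06588.

\bibitem{Clemens}
J.~D. Clemens, The set of distances in a Polish metric space, arXiv:2509.01027.

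\bibitem{DL}
M.~M. Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}, Springer, Berlin, 1997.

\bibitem{Enflo}
P.~Enflo, On a problem of Smirnov, \emph{Ark. Mat.} \textbf{8} (1969), 107--109.

\bibitem{Gross}
R.~Gross, The distance problem via subadditivity, \emph{Ann. Henri Lebesgue} \textbf{8} (2025), 1023--1035.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{KL}
A.~S. Kechris and A.~Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, London Math. Soc. Lecture Note Series, vol.~128, Cambridge University Press, 1987.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{LTW}
C.~J. Lennard, A.~M. Tonge, and A.~Weston, Generalized roundness and negative type, \emph{Michigan Math. J.} \textbf{44} (1997), 37--45.

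\bibitem{Schoenberg}
I.~J. Schoenberg, Metric spaces and positive definite functions, \emph{Trans. Amer. Math. Soc.} \textbf{44} (1938), 522--536.

\bibitem{TT}
C.~Th\"ale and P.~Tuchel, Realising atomless laws as distance distributions on metric measure spaces, arXiv:2608.28330.

\bibitem{TV}
A.~F. Timan and I.~A. Vestfrid, Any separable ultrametric space can be isometrically imbedded in $\ell_2$, \emph{Funct. Anal. Appl.} \textbf{17} (1983), 70--71.

\end{thebibliography}
\end{document}
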